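\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}
\newcommand{\tr}{\mathop{\rm Tr}\nolimits}
\begin{document}

\begin{center}
{\bfseries PROTON FORM FACTORS IN THE UNPHYSICAL REGION:\\
THE ANNIHILATION CHANNEL AS A REFERENCE WAVE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{0.92\textwidth}
\centerline{\bf Abstract}
The reaction $\bar p+p\to e^++e^-+\pi^0$ probes proton form factors below the $\bar pp$ threshold through nucleon exchange. Meson exchange in the $s$-channel is usually regarded as a background to this measurement. We calculate the complete unpolarized distribution for the coherent sum of the two mechanisms, keeping all masses. With nucleon exchange alone and a massless pion, it depends only on $|G_M|$ and $|G_E-G_M|$, and the number of events needed to measure $|G_E/G_M|$ grows at least as $(E_\pi/M_\pi)^4$. The interference with the $s$-channel removes this degeneracy. For Reggeized nucleon exchange we prove that unpolarized data at one beam energy fix the complex ratio $G_E/G_M$ up to conjugation. Neither the meson couplings nor the Regge factor have to be known. For vector mesons the inversion stays regular as $M_\pi\to0$, and for $\omega$ exchange we give it in closed form in that limit.
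\end{minipage}
\end{center}

\section{Introduction}

Antiproton beams offer a way to the proton electromagnetic form factors (FFs) at photon virtualities $0<k^2<4M^2$, where $M$ is the proton mass. In $\bar p+p\to e^++e^-+\pi^0$ the pion carries away the excess energy, and the FFs enter through nucleon exchange, the `scattering channel' \cite{Re65,Du96,Ad07}. The general spin structure and the Born amplitudes were obtained in Refs.~\cite{Ga11,Ga12}. Ref.~\cite{GV} introduced Reggeized $N$ and $\Delta$ exchange, which describes the real photon data, and proposed the lepton angular distribution as a probe of the FFs and their phases. The feasibility studies \cite{Bo11,DM20} use one-nucleon exchange.

A competing mechanism, the `annihilation channel' $\bar pp\to V\to\gamma^*\pi^0$ with a vector meson $V$, was calculated in Refs.~\cite{TKB,Ku12}. Its size depends strongly on the model of the vertices. Those works integrate over the lepton angles and neglect the interference of the two channels. To our knowledge it has not been established whether the FFs can be extracted when an annihilation amplitude of unknown size and phase is present.

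Here we answer this question. We first extend the cross section of Refs.~\cite{TKB,Ku12} to the full lepton distribution, with the interference. We then show that the scattering channel alone has only a chirally suppressed sensitivity to $|G_E/G_M|$. Our main result is that the two channels together determine the modulus of $G_E/G_M$ and, up to a sign, its phase, with no model for the meson vertices. The use of interference to expose a phase is a familiar idea, for instance in time-like Compton scattering \cite{BDP}. There the reference amplitude is known, whereas here it is found from the same data. The kaon to pion ratio, also discussed in Ref.~\cite{TKB}, is not considered.

We work in the one-photon approximation. As in Ref.~\cite{GV}, nucleon exchange is taken to be the gauge invariant Born amplitude times a spin independent complex factor $R(s,k^2,t)$. The Born approximation is $R=1$.

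\section{The reaction $\bar p+p\to e^++e^-+\pi^0$}

Let us write the hadronic part of the process as
\[
\bar p(p_-)+p(p_+)\to\gamma^*(k)+\pi^0(p_\pi),\qquad q=p_++p_-,\quad s=q^2=4E^2 .
\]
In the center of mass system, $k=(k_0,0,0,\kappa)$ and $p_+=(E,p\sin\theta,0,p\cos\theta)$. We use
\begin{gather*}
c=\cos\theta,\quad \beta=\frac pE,\quad \mu=\frac ME,\quad
\beta_\pi=\frac{\kappa}{E_\pi},\quad \eta=\frac{M_\pi^2}{E_\pi^2}=1-\beta_\pi^2,\\
\nu=(kp_\pi),\quad \lambda=\frac{2p\kappa}{\nu},\quad
\chi=\frac{E_\pi\sqrt{k^2}}{\nu},\quad \tau=\frac{k^2}{4M^2},\\
\rho=\beta\beta_\pi\sin\theta,\qquad D=\mu^2+\rho^2,\qquad L=1-\lambda^2c^2 .
\end{gather*}
Then $\nu=k_0E_\pi+\kappa^2$ and $\nu^2=s\kappa^2+k^2M_\pi^2$. The invariants $t=(p_+-k)^2$ and $u=(p_--k)^2$ obey $t-M^2=-\nu(1-\lambda c)$ and $u-M^2=-\nu(1+\lambda c)$. The photon polarization $e$ is one of the unit vectors $e_x$, $e_y$, $e_z=(\kappa,0,0,k_0)/\sqrt{k^2}$. The Sachs FFs are $G_M=F_1+F_2$ and $G_E=F_1+\tau F_2$.

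For pseudoscalar $\pi NN$ coupling, the Dirac equation brings the scattering amplitude to the form $\sqrt{4\pi\alpha}\,g_{\pi NN}R\,\bar v(p_-)Ou(p_+)$, where
\[
O=\frac{\Gamma\gamma_5\hat p_\pi}{u-M^2}+\frac{\gamma_5\hat p_\pi\Gamma}{t-M^2},
\qquad \Gamma=F_1\hat e+\frac{F_2}{2M}\hat e\hat k .
\]
With $\wedge$ the antisymmetrized product of Dirac matrices and $Y=\nu e-(eq)k$,
\begin{equation}
O=-\frac{2\gamma_5}{\nu L}\left\{F_1\left[\lambda c\,(eq)-\hat e\wedge\hat p_\pi\right]
+\frac{F_2}{2M}\left[\hat e\wedge\hat k\wedge\hat q-\lambda c\,\hat Y\right]\right\}.
\end{equation}
An orthonormal basis of $\bar pp$ spin states is given by the matrices $\Pi=\sqrt{2s}\,u\bar v$,
\[
\Pi_{S,T,U}=(\hat p_++M)\,\hat q\,\{\gamma_5,\ \hat e_y,\ \hat m\},\qquad
\Pi_K=(\hat p_++M)(\hat p_--M)/\beta ,
\]
with $m=(0,c,0,-\sin\theta)$. The state $S$ is the singlet. By parity, $S$ and $T$ couple only to $e_x$ and $e_z$, while $U$ and $K$ couple only to $e_y$.

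Put $[a,b]=\sqrt s\,(a_xb_z-a_zb_x)$. Omitting the factor $-2/(\nu L)$ and one constant phase for each spin state, the traces $\frac14\tr(O\Pi)$ are
\begin{equation}
\begin{aligned}
S:\quad&F_1\{(ep_+)(p_\pi q)-(eq)(p_\pi p_+)\}+\tfrac12\lambda c\,(eq)(sF_1+k^2F_2),\\
T:\quad&M\Big(F_1+\frac{F_2}{\mu^2}\Big)[e,k]-\frac{\lambda c}{2M}F_2\,[Y,p_+],\\
U:\quad&M\Big(F_1+\frac{F_2}{\mu^2}\Big)[m,k]-\frac{\lambda c\,\nu}{2M}F_2\,[m,p_+],\\
K:\quad&G_M\,[p_+,k]/\beta .
\end{aligned}
\label{traces}
\end{equation}
For $e=e_z$ the only nonzero space component of $Y$ is $Y_z=E_\pi\sqrt{k^2}$.

The annihilation amplitude \cite{TKB} is proportional to $\epsilon_{\alpha\beta\gamma\delta}e^\alpha k^\beta q^\gamma j^\delta$. Here $j$ is the $V\bar pp$ current, with strong FFs $G_M^V=F_1^V+F_2^V$ and $G_E^V=F_1^V+F_2^V/\mu^2$. The same projection, with the same phases, gives for $S,T,U,K$
\begin{equation}
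0,\qquad \frac s2G_M^V[e,k],\qquad \frac s2G_M^V[m,k],\qquad
\frac{s\mu}{2p}G_E^V[p_+,k].
\label{ann}
\end{equation}
Any set of vector mesons therefore enters through two complex numbers which do not depend on $\theta$:
\[
A=\sum_VC_VG_M^V,\qquad B=\mu\sum_VC_VG_E^V,\qquad
C_V\propto\frac{G_{V\pi\gamma^*}}{s-M_V^2+iM_V\Gamma_V}.
\]

Write the total amplitude as $\sqrt{4\pi\alpha}\,g_{\pi NN}(2\sqrt{2s}\,\kappa/\nu)J_i$, and define $f=RF_2/L$ and $g=RG_M/L$. Dividing (\ref{traces}) by $\sqrt s\,\kappa E$ and adding the annihilation term, one finds
\begin{equation}
\begin{aligned}
J_x&=\Big(\frac{\beta\sin\theta}{\beta_\pi}(f-g),\ \ \mu g+\frac{\beta^2\sin^2\theta}{\mu}f+A\Big),\\
J_z&=\frac{\chi\beta c}{\mu\beta_\pi}\Big(\mu(f-\eta g),\ \ \rho f\Big),\\
J_y&=\Big(c\,(\mu g+A),\ \ \sin\theta\,(g+B)\Big).
\end{aligned}
\label{amps}
\end{equation}
The entries refer to $(S,T)$ for $J_x$ and $J_z$, and to $(U,K)$ for $J_y$.

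Let $\vec l$ be the electron direction in the pair rest frame and $\beta_e=\sqrt{1-4m_e^2/k^2}$. The lepton tensor in that frame is $2k^2(\delta_{ij}-\beta_e^2l_il_j)$, so that
\begin{equation}
\frac{d\sigma}{dk^2\,dc\,d\Omega_l}=
\frac{\alpha^2g_{\pi NN}^2\,\kappa^3\beta_e}{16\pi^2\sqrt s\,\beta\,\nu^2k^2}
\sum_{ij}H_{ij}\,(\delta_{ij}-\beta_e^2l_il_j).
\label{cs}
\end{equation}
Here $H_{ii}=|J_i|^2$, $H_{xz}=\re(J_x\cdot J_z^*)$ and $H_{xy}=H_{yz}=0$. The map $H\mapsto(\tr H)1-\beta_e^2H$ is invertible, so the lepton distribution measures all four nonzero components.

The amplitudes simplify in the combinations
\[
X=J_x-\frac{\tan\theta}{\chi}J_z=(-\rho g,\ \mu g+A),\qquad
Z=\frac{\mu\beta_\pi}{\chi\beta c}J_z=\big(\mu(f-\eta g),\ \rho f\big).
\]
For $0<\theta<\pi/2$, the quantities $W_1=|Z|^2$, $W_2=\re(X\cdot Z^*)/\rho$, $W_3=|X|^2$ and $W_4=|J_y|^2$ are known linear combinations of the $H_{ij}$ and are equivalent to them. The result, exact in all masses, is
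\begin{equation}
\boxed{\begin{aligned}
W_1&=\mu^2|f-\eta g|^2+\rho^2|f|^2,\\
W_2&=\re(fA^*)+\mu\eta|g|^2,\\
W_3&=|\mu g+A|^2+\rho^2|g|^2,\\
W_4&=c^2|\mu g+A|^2+\sin^2\theta\,|g+B|^2 .
\end{aligned}}
\label{W}
\end{equation}
The annihilation channel is absent from $W_1$, even through interference.

The first three lines also hold for mesons of higher spin. A state of spin $J$ and natural parity $(-1)^J$ does not couple to the $\bar pp$ singlet, nor to a pion and a photon of helicity zero \cite{JW}. Its contribution to the $T$ entry of $J_x$ is a combination of the functions $d^J_{1,\pm1}(\theta)$. Thus any finite set of such mesons only turns $A$ into a polynomial in $c$.

Three limits check these formulas.
\begin{itemize}
\item For $f=g=0$ and $F_2^V=0$ one has $B=\mu A$. Then $\tr H=|A|^2(2-\beta^2\sin^2\theta)$, the distribution of Ref.~\cite{TKB}.
\item For $A=B=0$, $R=1$ and $k^2=M_\pi=0$, one has $\tr H=(2F_1^2+4F_1F_2+F_2^2)/L+F_2^2/\mu^2$. This is the Born structure of Eq.~(22) of Ref.~\cite{Ku12}.
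\item At the nucleon pole, $L=0$ and $\rho^2=-\mu^2(1-\eta+\eta\tau)$. For $R=1$ the values of $L^2W_1,\dots,L^2W_4$ there are
\begin{equation}
\begin{gathered}
\mu^2\eta\Big[\frac{|G_E|^2-|G_M|^2}{1-\tau}+\eta|G_M|^2\Big],\qquad \mu\eta|G_M|^2,\\
\mu^2\eta(1-\tau)|G_M|^2,\qquad -\mu^2\eta\tau|G_M|^2/\beta_\pi^2 .
\end{gathered}
\label{pole}
\end{equation}
The $G_EG_M^*$ term cancels, as it must for unpolarized nucleons on shell.
\end{itemize}

\section{The ratio $G_E/G_M$ in the scattering channel}

From now on $s$ and $k^2<4M^2$ are fixed, and we consider FFs with $F_2G_M\ne0$. It is convenient to use
\begin{equation}
w=w_1+iw_2=\frac{G_M}{F_2}=\frac gf,\qquad
\frac{G_E}{G_M}=1-\frac{1-\tau}{w}.
\label{ratio}
\end{equation}

Let us first set $A=B=0$. At $\eta=0$, Eq.~(\ref{W}) gives
\[
W_1=D|f|^2,\qquad W_2=0,\qquad W_3=W_4=D|g|^2 .
\]
The phase of $w$ has disappeared. Data at all angles and energies then leave $|G_E/G_M|$ free between $\big|1-(1-\tau)/|w|\big|$ and $1+(1-\tau)/|w|$. This property is implicit in the Born formulas of Refs.~\cite{Ad07,Ga11}. Its cost at the physical pion mass can be bounded as follows.

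Assume $\eta|w|<1$ and vary $w_1$ at fixed $|w|$ and $|f|$. Only $W_1$ changes, with $\partial W_1/\partial w_1=-2\mu^2\eta|f|^2$. The real Gram matrix of $X$ and $Z$ satisfies
\[
\begin{pmatrix}W_3&\rho W_2\\ \rho W_2&W_1\end{pmatrix}\ \ge\
\begin{pmatrix}0&0\\0&\Sigma\end{pmatrix},
\]
where
\[
\Sigma=W_1-\frac{\rho^2W_2^2}{W_3}
=D\Big|f-\frac{\mu^2\eta}{D}g\Big|^2\ \ge\ \mu^2|f|^2(1-\eta|w|)^2 .
\]
The cross section (\ref{cs}) is a positive linear functional of this matrix, plus a positive multiple of $W_4$. Hence, at all pion and lepton angles,
\[
\left|\frac{\partial\ln d\sigma}{\partial w_1}\right|\le\frac{2\eta}{(1-\eta|w|)^2}.
\]
For a Poisson sample with $N$ expected events, the Fisher information is at most $N$ times the square of this bound. By the Cram\'er--Rao inequality, the standard deviations of unbiased estimators obey
\begin{equation}
\delta w_1\ge\frac{(1-\eta|w|)^2}{2\eta\sqrt N},\qquad
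\delta\left|\frac{G_E}{G_M}\right|^2\ge\frac{(1-\tau)(1-\eta|w|)^2}{\eta\,|w|^2\sqrt N}.
\label{CR}
\end{equation}

This holds for any acceptance, even if $R$, $|F_2|$ and $|G_M|$ are known exactly. For example, $\eta\simeq0.008$ at $s=10$ GeV$^2$ and $k^2=0.5$ GeV$^2$. For $|w|=1.5$, an error of $0.1$ on $w_1$ then requires more than $3\times10^5$ events at that pair mass. An extrapolation to the nucleon pole \cite{CL} meets the same small factor, since all the residues (\ref{pole}) are proportional to $\eta$.

\section{The ratio $G_E/G_M$ from the interference of the two channels}

Let us now restore the annihilation channel. In the Born approximation, with any set of vector mesons, Eq.~(\ref{W}) gives
\begin{equation}
\begin{aligned}
L^2W_1&=\mu^2|F_2-\eta G_M|^2+\rho^2|F_2|^2,\\
L^2W_2&=\mu\eta|G_M|^2+L\re(F_2A^*).
\end{aligned}
\label{lines}
\end{equation}
Both are straight lines in $c^2$. Two angles give $|F_2|$, $|F_2-\eta G_M|$ and $|G_M|$, and hence $|G_E|$ and the cosine of the relative phase, whatever $A$ and $B$ are. However, this separation requires $R$ to be known, and it still relies on terms of order $\eta$. Both restrictions can be removed.

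The only property of the true $R$ which we need is the following.
\begin{quote}
(I) On every subinterval of the measured angular range, the products $R^iR^{*j}$ with $i+j\le4$ are linearly independent over the rational functions of $c$ and $\sin\theta$.
\end{quote}
Let us verify it for the Regge factor of Ref.~\cite{GV}. With $x=M^2-t$ and the reflection formula for the $\Gamma$ function, that factor reads
\begin{equation}
R=\Gamma(1+\alpha'x)\,(s/s_0)^{-\alpha'x}\,e^{i\pi\alpha'x},\qquad \alpha'>0 .
\label{regge}
\end{equation}
A linear relation valid on an interval continues analytically to $x\to+\infty$, along a path which avoids the branch points of $\sin\theta$. There each nonzero coefficient behaves as a nonzero constant times a power of $x$, while $|R|$ grows faster than any power.

Divide the relation by the highest power of $|R|$ present, and then by the highest power of $x$ which multiplies it. It follows that a finite sum $\sum_lb_le^{i\pi l\alpha'x}$, with some $b_l\neq0$, tends to zero. This is impossible, because its mean square is $\sum_l|b_l|^2$. So (I) holds for all $\alpha'>0$ and $s_0>0$.

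\medskip\noindent{\it Uniqueness.}
Let $A\not\equiv0$ be any polynomial in $c$, and put
\[
n=|f|^2,\qquad a=|A|^2,\qquad \zeta=\zeta_1+i\zeta_2=fA^*,\qquad
d=\mu^2|1-\eta w|^2+\rho^2 .
\]
Then $|\zeta|^2=an$, and Eq.~(\ref{W}) becomes
\begin{equation}
W_1=dn,\qquad W_2=\zeta_1+\mu\eta|w|^2n,\qquad
W_3=D|w|^2n+2\mu\re(w\zeta)+a .
\label{W3}
\end{equation}

Suppose that a second set of quantities, marked by primes, gives the same $W_{1,2,3}$. Here $A'$ is any polynomial and $R'$ is an {\it arbitrary} function. Define $r=d/d'$ and $h=|w|^2-r|w'|^2$, which are rational in $c$. The three equalities give
\begin{equation}
n'=rn,\qquad \zeta_1'=\zeta_1+\mu\eta hn,\qquad
\re(w'\zeta')=\re(w\zeta)+\frac{Dhn+a-a'}{2\mu}.
\label{equal}
\end{equation}
Any two complex numbers satisfy $w'\zeta_1'-\re(w'\zeta')=iw_2'\zeta'^*$. Taking the squared modulus eliminates $R'$:
\begin{equation}
\left|w'\zeta_1-\re(w\zeta)+hn\Big(\mu\eta w'-\frac{D}{2\mu}\Big)
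-\frac{a-a'}{2\mu}\right|^2=w_2'^2\,a'\,r\,n .
\label{quartic}
\end{equation}
This is a polynomial relation of degree at most four in $f$ and $f^*$, with coefficients rational in $c$. By (I) it holds identically in $f$, and we can compare terms of equal degree.

The term of degree zero gives $a'=a$.

The term of degree four gives $h^2|\mu\eta w'-D/2\mu|^2=0$. Since $D$ varies with the angle, $h=0$, and so $r=|w|^2/|w'|^2$ is constant. But $d$ and $d'$ are each a constant plus $\rho^2$, so their ratio can be constant only if $r=1$.

What remains is $|w'\zeta_1-\re(w\zeta)|^2=w_2'^2|\zeta|^2$ for all complex $\zeta$. The choice $\zeta=1$ gives $w_1'=w_1$. Together with $|w'|=|w|$, this means that $w'=w$ or $w'=w^*$. We have obtained the main result.

\begin{quote}
{\it Let the annihilation channel contain any finite set of natural parity mesons, with $A\not\equiv0$, and let $R$ satisfy {\rm(I)}, as the Regge factor {\rm(\ref{regge})} does. Then the unpolarized distribution on any angular interval, at one beam energy, determines $G_E/G_M$ up to complex conjugation. It also determines $|A|$ and $|RF_2|$. Neither $R$ nor any meson parameter is needed as input. This holds both for the physical pion mass and for $M_\pi=0$.}
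\end{quote}

If $w_2\neq0$, Eq.~(\ref{equal}) shows that the two solutions are $(w,\zeta)$ and $(w^*,\zeta^*)$. When only vector mesons are exchanged, $A$ is constant, and the phase of $R$ turns in opposite senses in the two solutions. If one adopts the sense prescribed by (\ref{regge}), the sign of the relative phase of $G_E$ and $G_M$ is fixed too, without polarization.

\medskip\noindent{\it Stability.}
Take any set of vector mesons, so that $a>0$ is constant and $B$ is arbitrary. Consider a first order variation of $w$, $a$ and $\zeta$ which leaves (\ref{W3}) unchanged at an angle where $\zeta_2\neq0$. Put $b=\delta|w|^2-|w|^2\delta d/d$. The conditions $\delta W_1=\delta W_2=0$ give
\[
\delta\zeta_1=-\mu\eta bn,\qquad
2\zeta_1\delta\zeta_1+2\zeta_2\delta\zeta_2=n\Big(\delta a-a\frac{\delta d}{d}\Big),
\]
which fix $\delta\zeta$. The condition $\zeta_2\,\delta W_3=0$ then reads
\begin{multline}
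\zeta_2\,\delta a+2\mu\zeta_2\re(\zeta\,\delta w)
-\mu w_2n\Big(\delta a-a\frac{\delta d}{d}\Big)\\
+bn\big[(D-2\mu^2\eta w_1)\zeta_2-2\mu^2\eta w_2\zeta_1\big]=0 .
\label{lin}
\end{multline}
At each angle this is one linear condition on $(\delta w_1,\delta w_2,\delta a)$.

Suppose it holds on an interval, and apply (I). The part linear in $f$ gives $\delta a=0$. The cubic part gives $b=0$, and hence $\delta d=0$, because $d$ depends on the angle while $\delta d$ and $\delta|w|^2$ do not. The quadratic part then gives $\delta w=0$.

Consequently there are three angles at which the conditions (\ref{lin}) are independent. The nine values of $W_{1,2,3}$ at these angles have a nonzero Jacobian with respect to the nine real unknowns: $w$, $a$ and the three values of $\zeta$. The argument is valid for every $\eta$, including $\eta=0$.

Choose the angles at $\eta=0$. The Jacobian matrix is continuous in $M_\pi^2$, so its inverse stays bounded as $M_\pi\to0$. {\it Small errors $\varepsilon$ on the data therefore produce a local error at most $C\varepsilon$ on $G_E/G_M$, with $C$ finite in the chiral limit.} The factor $1/\eta$ of Eq.~(\ref{CR}) is absent.

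\medskip\noindent{\it Explicit solution.}
For the $\omega$ exchange of Refs.~\cite{TKB,Ku12} one has $B=\mu A$. Since $|g+\mu A|^2-|\mu g+A|^2=\beta^2(|g|^2-|A|^2)$, the interference cancels exactly in
\begin{equation}
W_3-W_4=\beta^2\sin^2\theta\,\big(|A|^2-\eta|g|^2\big).
\end{equation}
At $\eta=0$ the annihilation strength and the interference are thus measured angle by angle:
\[
a=\frac{W_3-W_4}{\rho^2},\qquad
\zeta=W_2\pm i\sqrt{\frac{aW_1}{D}-W_2^2}\,.
\]
By continuity, the sign is common to all angles of an interval on which the root does not vanish.

With the measured quantities $\xi=\mu\zeta/W_1$ and $y=(W_3-a)/W_1$, the last of Eqs.~(\ref{W3}) is the circle $|w|^2+2\re(w\xi)=y$. Subtracting these equations at three angles of such an interval, labelled $1,2,3$, one obtains
\begin{equation}
\frac{G_E}{G_M}=1-(1-\tau)\,
\frac{\xi_{21}\xi_{31}^*-\xi_{31}\xi_{21}^*}{y_{21}\xi_{31}^*-y_{31}\xi_{21}^*},
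\qquad \xi_{ij}=\xi_i-\xi_j,\quad y_{ij}=y_i-y_j .
\label{closed}
\end{equation}
The three points $\xi_i$ must not be collinear. Such angles exist: otherwise $\zeta$, $\zeta^*$ and $Dn$ would be linearly dependent, contrary to (I). The two signs of the root give the two conjugate solutions.

\medskip\noindent{\it Further mechanisms.}
At the physical pion mass, uniqueness extends to unnatural parity mesons, contact terms and $\Delta$ exchange. Up to a rational function, the $\Delta$ Regge factor $R_\Delta$ of Ref.~\cite{GV} has the form (\ref{regge}), with slope $\alpha_\Delta'$ and a shifted $x$. Let $\cal K$ be the field of rational functions of $c$, $\sin\theta$, $R_\Delta$ and $R_\Delta^*$. We allow any background whose six amplitudes belong to $\cal K$. This includes every finite sum of tree graphs with rational vertices, together with Reggeized $\Delta$ exchange.

Condition (I) for the factor (\ref{regge}) holds over $\cal K$ provided that $l\alpha'/\alpha'_\Delta$ is not an integer for $l=1,\dots,8$. This is true for the slopes $0.97$ and $0.9$ GeV$^{-2}$ of Ref.~\cite{GV}. Indeed, the logarithm of the modulus of $R^iR^{*j}R_\Delta^{i'}R_\Delta^{*j'}$ grows as $[\alpha'(i+j)+\alpha'_\Delta(i'+j')]\,x\ln x$. Its frequency is $\pi[\alpha'(i-j)+\alpha'_\Delta(i'-j')]$. For $i+j\le4$ the fastest growing monomials thus have the same modulus and distinct frequencies, and the previous argument applies.

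The vector ${\bf W}=(W_1,\dots,W_4)$ now has the form
\[
{\bf W}={\bf v}_0|f|^2+{\bf v}_1\re f+{\bf v}_2\im f+{\bf v}_3,
\]
where the components of the ${\bf v}_i$ are real elements of $\cal K$ and
\[
{\bf v}_0=\big(d,\ \mu\eta|w|^2,\ D|w|^2,\ (1-\beta^2c^2)|w|^2\big).
\]
Assume that ${\bf v}_0,{\bf v}_1,{\bf v}_2$ are linearly independent. For a pure vector meson background, the determinant of their first three components is $-2\mu\,d\,a\,w_2$. In general this determinant is a polynomial in the real and imaginary parts of $w$ and of the couplings. The assumption therefore holds for almost all parameter values in any model which includes vector exchange among its independent terms.

Let a primed solution, with arbitrary $R'$ and a background in $\cal K$, give the same $\bf W$. By (I), a linear form over $\cal K$ which annihilates ${\bf v}'_0,{\bf v}'_1,{\bf v}'_2$ also annihilates ${\bf v}_0,{\bf v}_1,{\bf v}_2$. So the primed vectors are independent too. We can then solve for $|f'|^2$, $\re f'$ and $\im f'$ as linear combinations of $|f|^2$, $\re f$, $\im f$ and $1$, with real coefficients in $\cal K$.

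Call $r_0,r_1,r_2$ the respective coefficients of $|f|^2$. The quartic part of $|f'|^2=(\re f')^2+(\im f')^2$ gives $r_1^2+r_2^2=0$. Hence ${\bf v}_0=r_0{\bf v}_0'$. The third component shows that $r_0$ is constant, and the first then gives $r_0=1$. Thus $|w'|=|w|$ and $|1-\eta w'|=|1-\eta w|$. For $\eta\ne0$ this again implies $w'=w$ or $w'=w^*$. In this larger class we claim uniqueness for exact data only, and no stability as $M_\pi\to0$.

\section{Conclusions}

We have obtained the unpolarized distribution of $\bar p+p\to e^++e^-+\pi^0$ for the coherent sum of the scattering and annihilation channels, Eqs.~(\ref{cs}) and (\ref{W}). A sample of pure nucleon exchange is poorly suited to the measurement of $|G_E/G_M|$, as the bound (\ref{CR}) shows. When the annihilation channel is present, the data determine the complex ratio $G_E/G_M$ up to conjugation, together with the annihilation strength. For vector mesons this determination has no chiral suppression. The angles where the two mechanisms overlap should therefore be kept in the analysis.

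The results assume a common factor $R$ in nucleon exchange. Off-shell effects which change its spin structure are covered only if they belong to the backgrounds specified above. The absolute size of the FFs requires $|R|$ at one angle. The constant in the stability estimate depends on the kinematics and on the relative size of the two channels. In particular, the longitudinal amplitudes carry the factor $\chi\cos\theta$, which is small for $k^2\ll s$ and near $90^\circ$. A detector simulation, not attempted here, is needed to find the precision attainable at PANDA.

\end{document}
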